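# Persistent currents of a Bose gas on a ring: exact threshold and exponential lifetime

Claude

*Autonomous unpublished manuscript*

> We prove that a vortex of the repulsive Bose gas on a ring is protected by an extensive energy barrier up to the exact critical angular velocity, uniformly in the interaction strength. Below this threshold, a smooth symmetry-breaking perturbation of finite strength cannot destroy the current in less than a time exponential in the number of atoms.

A circulating superfluid is not in its ground state, so a theory of persistent currents must say how long they last. For bosons in a narrow torus, Rokhsar [1] showed that the Bogoliubov excitations of a vortex of winding number $m$ all have positive energy when $g>2m^2-\frac12$. Here $g$ is the mean-field energy divided by the level spacing $\hbar\omega=\hbar^2/2MR^2$ of an atom of mass $M$ on a ring of radius $R$. He described the barrier between vortices with a two-mode trial condensate.

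The relevant exact quantity is the yrast line, the lowest energy at each angular momentum [2]. It has been identified with Lieb's hole branch [3] and studied by diagonalization, numerical Bethe ansatz and asymptotic expansion [4]. Finite-size stability thresholds have been computed numerically [5]. Bogoliubov theory has been justified in the mean-field limit [6], but only at excitation energies far below an extensive barrier. Lifetimes have been estimated by golden-rule, instanton and numerical methods [7]. We know of no earlier proof of a barrier extending to the exact threshold at all couplings, or of a corresponding bound on the full many-body dynamics. We give both.

In units $\hbar=\omega=1$, the Hamiltonian of ref. [1] for $N\ge2$ bosons is
$$
H=-\sum_j\partial_{\theta_j}^2+\frac{2\pi g}{N}\sum_{j<l}\delta(\theta_j-\theta_l). \tag{1}
$$
We take $g>0$ unless stated otherwise. Let $E_G(L)$ be the lowest energy at total angular momentum $L$, and put
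$$
E_0=E_G(0),\qquad \mathcal E(\ell)=E_G(\ell)-E_0,\qquad \Omega_c=\mathcal E(1).
$$
The exact vortex is the boosted ground state $\Psi_m=e^{im\sum_j\theta_j}\Psi_0$, with $m\ge1$. Boosts and reflections give [2]
$$
E_G(mN\pm\ell)-E_G(mN)=\mathcal E(\ell)\pm2m\ell . \tag{2}
$$
The vortex is therefore a strict local minimum of $E_G$ precisely when $2m<\Omega_c$. Rokhsar's condition is this inequality with $\Omega_c$ replaced by $\Omega_B=\sqrt{1+2g}$. The inequality concerns the loss of one unit of angular momentum. It cannot extend to all losses, since $\mathcal E(N)=N$.

First, we show that it extends to a macroscopic loss.

**Theorem 1.** *For each $\epsilon\in(0,1)$ there are $\delta_\epsilon>0$ and $N_\epsilon$, depending only on $\epsilon$, such that for all $g>0$*
$$
\mathcal E(\ell)\ge(1-\epsilon)\,\Omega_c\,\ell\qquad(0\le\ell\le\delta_\epsilon N), \tag{3}
$$
$$
\mathcal E(\ell)\le\Omega_c\,(\ell+\epsilon N)\qquad(0\le\ell\le N,\ N\ge N_\epsilon). \tag{4}
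$$

By eq. (2), the barrier between $L=mN$ and $L=(m-1)N$ has height of order $N\Omega_c$ if $2m/\Omega_c$ stays below a constant less than one. Its height is $o(N\Omega_c)$ if $2m\ge\Omega_c$.

Second, we bound the decay. With $\rho_q=\sum_je^{iq\theta_j}$, couple the gas to its container by
$$
H_{\rm pert}=\sum_{q\ne0}\rho_q\otimes B_q,\qquad w=\sum_{q\ne0}e^{\kappa|q|}\|B_q\|, \tag{5}
$$
where $B_{-q}=B_q^\dagger$ and $\kappa>0$. The container has an arbitrary Hamiltonian $H_{\rm env}\ge0$ and starts in a state $\Phi$ of zero energy. A static asymmetry of the trap is the case in which the $B_q$ are numbers.

**Theorem 2.** *Suppose that $2m\le(1-\epsilon)\Omega_c$, that $0<\delta\le\frac23\delta_{\epsilon/2}$, and that $w\le\epsilon\delta\,\Omega_c/16$. Evolve $\Psi_m\otimes\Phi$ with $H+H_{\rm env}+H_{\rm pert}$. Then for all $N$, $g$ and $t$,*
$$
{\rm Prob}_t\big(|L-mN|>\delta N\big)\le\frac1{5\kappa N}+8Nw|t|\,e^{-\kappa\delta N}. \tag{6}
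$$

Along the way we prove that the hole states are the unique yrast states for every $N$ and $g$. We also find where the Bogoliubov condition holds. The ratio $\Omega_c/\Omega_B$ tends to one whenever $N\to\infty$ with $g/N^2\to0$. However, $\Omega_c<N$ always, so no repulsion stabilizes a vortex with $m\ge N/2$.

**Ordering of the Bethe roots.** Put $\alpha=g/N$, $c=\pi\alpha$ and $\lambda=\sqrt g/N$. Define
$$
\vartheta(x)=\frac1\pi\arctan\frac xc,\qquad P(x)=\vartheta'(x)=\frac{\alpha}{c^2+x^2}.
$$
For $x>0$ let $\eta(x)=\frac12-\vartheta(x)$ and $\chi(x)=x\eta(x)$. The function $\eta$ is positive, decreasing and convex. Since $\chi''=-2c^2P/(c^2+x^2)$, the function $\chi$ is concave, and it increases from $0$ to $\alpha$. We also have
$$
\eta(x)\ge xP(x),\qquad \int_0^\infty(\alpha-\chi)\,dx=\int_0^\infty x\chi'\,dx=\frac{c^2}4 . \tag{7}
$$

We use the following published result [3,8]. The Hamiltonian (1) has an orthogonal eigenbasis labeled by integers $\nu_1\le\dots\le\nu_N$. The state $\nu$ has $L=\sum_j\nu_j$ and energy $E(\nu)=\sum_jk_j^2$, where
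$$
k_j+\sum_l\vartheta(k_j-k_l)=\nu_j+j-\tfrac12(N+1). \tag{8}
$$

The left side is the gradient of a uniformly convex function [8]. Hence $k(\nu)$ is uniquely defined and smooth for *real* $\nu$ as well. We consider only nondecreasing $\nu$. The roots are then strictly increasing in $j$, because $x+\sum_l\vartheta(x-k_l)$ increases with $x$. Eq. (8) becomes
$$
k_j=\nu_j+\sum_{i<j}\eta(k_j-k_i)-\sum_{l>j}\eta(k_l-k_j). \tag{9}
$$
Write $P_{jl}=P(k_j-k_l)$, $(\mathcal Df)_j=\sum_lP_{jl}(f_j-f_l)$ and $G=1+\mathcal D$. Differentiation of eq. (8) gives
$$
\partial k/\partial\nu=G^{-1},\qquad v\equiv\nabla_\nu E=2G^{-1}k. \tag{10}
$$

The following lemma is a finite-$N$ counterpart of the monotonicity of the effective velocity in generalized hydrodynamics [9].

**Lemma.** *The matrix $G^{-1}$ has nonnegative entries and unit row sums. It maps nondecreasing sequences to nondecreasing sequences, and strictly increasing ones to strictly increasing ones.*

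*Proof.* Let $\mu=NP(0)$ and $T=1-\mathcal D/\mu$. Then $T$ has nonnegative entries and unit row sums. Furthermore,
$$
(\mathcal Df)_{j+1}-(\mathcal Df)_j=(f_{j+1}-f_j)\sum_lP_{j+1,l}-\sum_l(P_{j+1,l}-P_{jl})(f_l-f_j). \tag{11}
$$
Suppose $f$ is nondecreasing. Since $P$ decreases with $|x|$, both factors in the last sum are nonnegative for $l>j$, and both are nonpositive for $l\le j$. The right side is thus at most $\mu(f_{j+1}-f_j)$, so $Tf$ is nondecreasing. All the claims now follow from
$$
G^{-1}=\frac1{1+\mu}\sum_{r\ge0}\Big(\frac{\mu}{1+\mu}\Big)^rT^r ,
$$
with strictness supplied by the term $r=0$. ∎

In particular $v_1<\dots<v_N$. Let $k^0=k(0)$. Integrating eq. (10) along $t\nu$ shows that the displacements $u_j=k_j(\nu)-k_j^0$ satisfy
$$
\nu_1\le u_1\le u_2\le\dots\le u_N\le\nu_N . \tag{12}
$$
Thus every distance between roots is smallest at $\nu=0$.

**The yrast line.** Take an integer label with $\nu_N-\nu_1\ge2$. Let $i$ be the last index with $\nu_i=\nu_1$, and $j$ the first with $\nu_j=\nu_N$. Raise $\nu_i$ by $t$ and lower $\nu_j$ by $t$, for $0\le t\le1$. The sequence stays nondecreasing, $L$ is unchanged, and $dE/dt=v_i-v_j<0$.

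Each such move reduces $\sum_j\nu_j^2$. Repeating it leads to the only label of the given $L$ with $\nu_N-\nu_1\le1$. *The lowest state at each angular momentum is therefore unique.* For $0\le\ell\le N$ it is the hole state
$$
\nu=(\underbrace{0,\dots,0}_{p=N-\ell},\underbrace{1,\dots,1}_{\ell}). \tag{13}
$$

To estimate energies, multiply eq. (9) by $k_j$ and sum:
$$
E(\nu)=\nu\cdot k+\sum_{j<l}\chi(k_l-k_j). \tag{14}
$$
By eq. (12), the last sum is at least its value $E_0$ at $\nu=0$. Multiplying eq. (9) by $\nu_j$ instead gives $\nu\cdot k\ge\sum_j\nu_j^2$. For every integer label, therefore,
$$
E(\nu)-E_0\ge\nu\cdot k\ge|L|. \tag{15}
$$

Now take the state (13) with $0<\ell<N$, and write $\eta_{lj}=\eta(k_l-k_j)$. Define
$$
Y=\sum_{j\le p<l}\eta_{lj},\qquad s=\frac{NY}{\ell p}.
$$
By eq. (9), the upper $\ell$ roots sum to $\nu\cdot k=\ell+Y$, and the lower $p$ roots sum to $-Y$. The mean distance between an upper and a lower root is thus $1+s$. Convexity of $\eta$ gives $s\ge N\eta(1+s)$. Let $s_*$ be the unique positive solution of
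$$
s_*=\frac N\pi\arctan\frac{\pi g}{N(1+s_*)} .
$$
Then $s\ge s_*$, and eq. (15) yields, for all $N$ and $g$,
$$
\mathcal E(\ell)\ge\ell+s_*\,\ell\,(1-\ell/N),\qquad0\le\ell\le N. \tag{16}
$$
The trial parabola of ref. [1] thus becomes a rigorous lower bound when its coefficient $g$ is replaced by $s_*$.

We also need an upper bound on $s$. Put $y_l=\sum_{j\le p}\eta_{lj}$ for $l>p$, and $y_j=-\sum_{l>p}\eta_{lj}$ for $j\le p$. Multiplying eq. (9) by $y$ and summing gives
$$
\sum_{j\le p<l}\chi(k_l-k_j)=Y+|y|^2+{\sum_{i<i'}}'\,\eta_{i'i}\,(y_{i'}-y_i),
$$
where the primed sum runs over pairs in the same group.

Because $\chi$ increases, $1/\eta(x)=x/\chi(x)$ is subadditive. Equivalently,
$$
\eta(x)\,[\eta(x')-\eta(x+x')]\le\eta(x')\,\eta(x+x').
$$
Pairs in the upper group therefore contribute at least
$$
-\sum_{j\le p}\ \sum_{p<l<l'}\eta_{lj}\eta_{l'j}\ge-\tfrac12\sum_{j\le p}y_j^2 .
$$
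In the same way, pairs in the lower group contribute at least $-\frac12\sum_{l>p}y_l^2$. Using $\chi\le\alpha$ and the Schwarz inequality, we find
$$
\alpha\ell p\ge Y+\tfrac12|y|^2\ge Y+\frac{NY^2}{2\ell p}.
$$
This says $g\ge s+s^2/2$, or $1+s\le\Omega_B$. In particular
$$
\nu\cdot k=\ell+s\ell p/N\le\ell\,\Omega_B . \tag{17}
$$

**Critical angular velocity.** We next use the linear and cubic energy-weighted sum rules [10], derived so that the contact interaction causes no difficulty. Let $h[\cdot]\ge0$ be the quadratic form of $H-E_0$. The ground state $\Psi_0$ is real and rotationally invariant.

For a smooth real symmetric $F$, the eigenvalue equation gives $h[F\Psi_0]=\int|\nabla F|^2|\Psi_0|^2$. For $F=\sum_j\cos q\theta_j$ this equals $Nq^2/2$. The vector $F\Psi_0$ lies in the sectors $L=\pm q$ and has squared norm $\frac12\|\rho_q\Psi_0\|^2$. Hence
$$
\mathcal E(q)\,\|\rho_q\Psi_0\|^2\le Nq^2\qquad(q\neq0). \tag{18}
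$$

Now take $q=1$ and deform the ring by $\varphi(\theta)=\theta+\xi\sin\theta$, with $\xi$ small. Define a normalized state by
$$
\Psi^\xi(\varphi(\theta_1),\dots,\varphi(\theta_N))=\Psi_0(\theta_1,\dots,\theta_N)\prod_j\varphi'(\theta_j)^{-1/2}.
$$
Let $E_{\rm kin}$ and $E_{\rm int}$ be the two parts of $E_0$, and let a bar denote the average over $\theta$. By rotational invariance, the energy of $\Psi^\xi$ is
$$
E_{\rm kin}\,\overline{\varphi'^{-2}}+E_{\rm int}\,\overline{\varphi'^{-1}}+\tfrac N4\,\overline{\varphi''^2\varphi'^{-4}}.
$$
The kinetic cross term vanishes because the density is uniform.

The vector $\zeta=(\Psi^\xi-\Psi_0)/\xi$ stays bounded as $\xi\to0$, since $\Psi_0$ has finite kinetic energy. Expanding the energy, and also $\langle F\rangle_{\Psi^\xi}=N\overline{\cos\varphi}$, gives
$$
h[\zeta]\to\tfrac18(N+12E_{\rm kin}+4E_{\rm int}),\qquad \langle F\Psi_0,\zeta\rangle\to-N/4 .
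$$
On the sectors $L=\pm1$ we have $H-E_0\ge\Omega_c>0$. Therefore
$$
|\langle F\Psi_0,\zeta\rangle|^2\le\langle F\Psi_0,(H-E_0)^{-1}F\Psi_0\rangle\,h[\zeta]\le\frac{N}{2\Omega_c^2}\,h[\zeta],
$$
and in the limit
$$
\Omega_c^2\le1+\frac4N\,(3E_0-2E_{\rm int}). \tag{19}
$$

By eq. (8), the ground-state gaps $d_j=k^0_{j+1}-k_j^0$ obey
$$
d_j+\sum_l\big[\vartheta(k^0_{j+1}-k^0_l)-\vartheta(k^0_j-k^0_l)\big]=1, \tag{20}
$$
so $d_j<1$. The roots sum to zero, and hence
$$
E_0=\frac1N\sum_{j<l}(k_l^0-k_j^0)^2<\frac{N(N^2-1)}{12}.
$$
Eqs. (16) and (19) now give
$$
1+s_*(1-1/N)\le\Omega_c<N. \tag{21}
$$
As $g\to\infty$ at fixed $N$, the roots tend to the right side of eq. (8), and $\Omega_c\to N$. *Repulsion can make the vortex $m$ a strict local minimum if and only if $m<N/2$.*

**Weak coupling.** In this section $\lambda\le\frac12$, which allows $g$ to be large.

*Root spacing.* Apply eq. (20) at the smallest gap, $d=d_j$. For $l\le j$ the summand is $\vartheta(x+d)-\vartheta(x)$ with $x\ge(j-l)d$, and this difference decreases with $x$. These terms therefore add up to at most $\vartheta(jd)$. Likewise the remaining terms add up to at most $\vartheta((N-j)d)$. By concavity, $1\le d+2\vartheta(Nd/2)$, that is,
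$$
d\ge\frac2\pi\arctan\frac{2\pi\lambda^2}{d}.
$$
On $[0,\frac12]$ we have $\frac2\pi\arctan(2\pi\lambda)\ge\lambda$, by concavity and the values at the endpoints. It follows that $d\ge\lambda$.

*Energy bounds.* The spacing bound and eq. (7) give
$$
0\le\sum_{j<l}[\alpha-\chi(k_l^0-k_j^0)]\le N\sum_{r\ge1}[\alpha-\chi(r\lambda)]\le\frac{Nc^2}{4\lambda}.
$$
By eq. (14), this reads
$$
0\le\tfrac12g(N-1)-E_0\le\tfrac{\pi^2}4\lambda gN . \tag{22}
$$
The variational principle gives $E_0(2g)\le E_0(g)+E_{\rm int}$, and so $3E_0-2E_{\rm int}\le5E_0(g)-2E_0(2g)$. Using eq. (22) at both couplings in eq. (19), we obtain
$$
\Omega_c^2\le1+2g(1+28\lambda)\qquad(\lambda\le\tfrac13). \tag{23}
$$

For the state (13), eq. (12) implies $\sum_j(u_{j+r}-u_j)\le r$. By concavity of $\chi$, the last sum in eq. (14) exceeds $E_0$ by at most
$$
\sum_{r\ge1}r\chi'(r\lambda)\le\int_0^\infty(x+1)\,\chi'(x\lambda)\,dx=\tfrac{\pi^2}4g+\sqrt g .
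$$
Together with eq. (17), this gives
$$
\mathcal E(\ell)\le\ell\,\Omega_B+3g+\sqrt g\qquad(0\le\ell\le N). \tag{24}
$$

*Limiting root density.* Let $N\to\infty$ and $\lambda\to0$ in any manner. We need the semicircle law for the roots [3,11] in this joint limit. Put $x_j=k_j^0/\sqrt{2g}$ and $S(z)=N^{-1}\sum_j(z-x_j)^{-1}$, for nonreal $z$. Multiplying eq. (9) by $(z-x_j)^{-1}$ and summing gives
$$
zS-1=\frac1{2gN}\sum_{j<l}\frac{\chi(k_l^0-k_j^0)}{(z-x_j)(z-x_l)} .
$$
Since $\chi\le\alpha$, the right side differs from $S^2/4$ by at most
$$
\frac{gN/2-E_0}{2gN\,|{\rm Im}\,z|^2},
$$
which tends to zero by eq. (22). The mean of $x_j^2$ is at most $\frac14$, so no weight escapes to infinity. The $x_j$ thus become distributed according to the semicircle law on $[-1,1]$, and $S\to2(z-\sqrt{z^2-1})$.

*Initial slope.* Suppose also that $\ell\ge1$ and $\ell/N\to0$. Let $\bar k=1+Y/\ell$ be the mean of the upper $\ell$ roots of the state (13). Then $\mathcal E(\ell)\ge\ell\bar k$ by eq. (15). Convexity of $\eta$, together with $k_j\ge k_j^0$, gives
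$$
\bar k\ge1+\sum_{j\le p}\eta(\bar k-k_j^0),\qquad \bar k>k_p^0 . \tag{25}
$$

We claim that $\liminf\bar k/\Omega_B\ge1$. Otherwise $\bar k/\Omega_B$ stays below a constant less than one along some subsequence. Since $\bar k\ge1$, the coupling $g$ is bounded away from zero there. We may then assume
$$
1/\sqrt{2g}\to\beta<\infty,\qquad \bar k/\sqrt{2g}\to z<\sqrt{1+\beta^2}.
$$
A fraction $p/N\to1$ of the ground-state roots lies below $\bar k$, so $z\ge1$.

Fix $z'>z$. Eventually the first inequality in (25) remains true with $\bar k$ replaced on the right by $\sqrt{2g}\,z'$, and $z'-x_j\ge(z'-z)/2$ for all $j\le p$. By eq. (7),
$$
\frac{\bar k}{\sqrt{2g}}\ge\frac1{\sqrt{2g}}+\frac1{2N}\sum_{j\le p}\frac{z'-x_j}{(z'-x_j)^2+\pi^2\lambda^2/2}.
$$
The semicircle law turns this into $z\ge\beta+z'-\sqrt{z'^2-1}$. Letting $z'\downarrow z$ gives $z^2\ge1+\beta^2$, a contradiction.

This proves the claim. Combining its case $\ell=1$ with eq. (23), we conclude that
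$$
\frac{\Omega_c}{\Omega_B}\to1,\qquad \liminf\frac{\mathcal E(\ell)}{\ell\,\Omega_c}\ge1\qquad(N\to\infty,\ \lambda\to0,\ \ell/N\to0). \tag{26}
$$

**Intermediate and strong coupling.** When $\lambda$ is not small, the kernel $P$ varies slowly on the scale of the root spacing. We use $|P'|\le1/\pi c^2$ and set
$$
\Lambda=2+\frac{2N^2}{\pi c^2}=2+\frac{2}{\pi^3\lambda^4}.
$$
Eq. (9) gives $|k_j^0|\le N/2$. By the Lemma, the velocities $v^0=v(0)$ satisfy $|v_j^0|\le N$. Applying eq. (11) to $Gv^0=2k^0$, with $d_j<1$, we find
$$
0<v^0_{j+1}-v^0_j\le\Lambda .
$$

If all $\nu_j$ lie in $[0,1]$, then by eq. (12) each root and each distance between roots moves by at most one. Every component of
$$
G(\nu)\,[v(\nu)-v^0]=2(k-k^0)-[\mathcal D(\nu)-\mathcal D(0)]\,v^0
$$
is therefore at most $\Lambda$ in magnitude. The Lemma gives $|v_j(\nu)-v_j^0|\le\Lambda$.

The increment $\mathcal E(\ell+1)-\mathcal E(\ell)$ is the integral of $v_{N-\ell}$ as $\nu_{N-\ell}$ goes from $0$ to $1$. It thus lies within $\Lambda$ of $v^0_{N-\ell}$. For $\ell=0$ this says $|\Omega_c-v_N^0|\le\Lambda$. Hence the increment lies between $\Omega_c-(\ell+2)\Lambda$ and $\Omega_c+2\Lambda$. Summing,
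$$
\ell\,(\Omega_c-2\ell\Lambda)\le\mathcal E(\ell)\le\ell\,(\Omega_c+2\Lambda)\qquad(0\le\ell\le N). \tag{27}
$$
Finally, $s_*<N/2$ implies $s_*\ge N\eta(N)$. Eq. (21) then gives
$$
\Omega_c\ge\frac N{2\pi}\arctan(\pi\lambda^2). \tag{28}
$$

**Landau criterion.** We can now prove Theorem 1. If (3) failed for some $\epsilon$, there would be a sequence of counterexamples $(N,g,\ell)$ with $\ell\ge1$ and $\ell/N\to0$. If (4) failed, there would be one with $N\to\infty$. In either case $N\to\infty$, and along a subsequence either $\lambda\to0$ or $\lambda$ is bounded away from zero.

Suppose $\lambda\to0$. Then eq. (26) gives (3) for large $N$. Eqs. (24) and (26) give (4), because
$$
\frac{3g+\sqrt g}{N\Omega_B}\le3\lambda+\frac1N\to0.
$$
Suppose instead that $\lambda$ is bounded away from zero. Then $\Lambda/\Omega_c=O(1/N)$ by eq. (28), and eq. (27) gives the required inequality for large $N$. Both alternatives contradict the choice of sequence. ∎

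**Persistent currents.** That an extensive barrier confines low-energy states is known in quantum spin systems [12]. We implement this idea for the angular momentum, using exponential weights and the operator equation for separated spectra [13].

We prove eq. (6) under the following hypothesis: for some $b>0$,
$$
\mathcal E(\ell)\ge(2m+b)\,\ell\quad\text{for }0\le\ell\le\tfrac32\delta N,\qquad w\le\frac{b\delta}8 . \tag{29}
$$
Theorem 2 is the case $b=\epsilon\Omega_c/2$, which is supplied by eq. (3) with $\epsilon/2$ in place of $\epsilon$.

Define
$$
H_0=H-E_G(mN)+H_{\rm env},\qquad H_1=H_0+H_{\rm pert},\qquad X=|L-mN|,
$$
and put $\Delta=b\delta N/2$, so that $Nw\le\Delta/4$. The operator $X$ commutes with $H_0$. By eqs. (2) and (29), $H_0\ge\Delta$ on the barrier subspace $\frac12\delta N\le X\le\frac32\delta N$. Let $\Pi$ be the spectral projection onto $H_1\le\Delta/2$.

*Low-energy states avoid the barrier.* The bounded weight
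$$
f(X)=\kappa\max\{0,\ \tfrac12\delta N-|X-\delta N|\}
$$
vanishes outside the barrier subspace. The operator $\rho_q$ has norm $N$ and shifts $L$ by $q$, which changes $f$ by at most $\kappa|q|$. Hence
$$
\|e^fH_{\rm pert}e^{-f}\|\le Nw .
$$
Let $A=e^f-1$. Its range lies in the barrier subspace, so $e^{-\tau H_0}A\,e^{\tau H_1}\Pi$ has norm at most $\|A\|e^{-\tau\Delta/2}$. Integrating the derivative of this operator gives
$$
A\Pi=-\int_0^\infty e^{-\tau H_0}A\,H_{\rm pert}\,e^{\tau H_1}\Pi\,d\tau .
$$
Since $0\le A\le e^f$, it follows that
$$
\|A\Pi\|\le\frac2\Delta\|e^fH_{\rm pert}\Pi\|\le\frac{2Nw}\Delta\|e^f\Pi\|\le\tfrac12\|e^f\Pi\|.
$$
But $\|e^f\Pi\|\le1+\|A\Pi\|$, and so
$$
\|e^f\Pi\|\le2. \tag{30}
$$

*The flux through the barrier is small.* Let $\Theta$ project onto $X>\delta N$. The commutator $[\rho_q,\Theta]$ connects only values $X$ and $X'$ on opposite sides of $\delta N$, with $|X-X'|\le|q|$. For such values $f(X)+f(X')\ge\kappa(\delta N-|q|)$. Therefore
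$$
\|e^{-f}[H_{\rm pert},\Theta]e^{-f}\|\le Nw\,e^{-\kappa\delta N}.
$$
Let $\psi_t=e^{-itH_1}(\Psi_m\otimes\Phi)$. The projection $\Pi$ commutes with $H_1$, and $\Theta$ commutes with $H_0$. Eq. (30) then gives
$$
\Big|\frac d{dt}\|\Theta\Pi\psi_t\|^2\Big|=\big|\langle\Pi\psi_t,[H_{\rm pert},\Theta]\,\Pi\psi_t\rangle\big|\le4Nw\,e^{-\kappa\delta N}. \tag{31}
$$

*The initial state has low energy.* Eqs. (15) and (18) give $\|\rho_q\Psi_m\|^2=\|\rho_q\Psi_0\|^2\le N|q|$. Also $H_0\psi_0=0$ and $|q|e^{-2\kappa|q|}\le1/(2e\kappa)$. Thus $\|H_1\psi_0\|^2\le Nw^2/(2e\kappa)$. The conserved quantity $r=\|(1-\Pi)\psi_t\|$ consequently obeys
$$
r^2\le\frac4{\Delta^2}\|H_1\psi_0\|^2\le\frac1{8e\kappa N}.
$$

Since $\Theta\psi_0=0$, we have $\|\Theta\Pi\psi_0\|\le r$. Integrating eq. (31),
$$
\|\Theta\psi_t\|^2\le2r^2+2\|\Theta\Pi\psi_t\|^2\le4r^2+8Nw|t|\,e^{-\kappa\delta N}.
$$
As $2e>5$, this proves eq. (6). ∎

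The constant $\delta_\epsilon$ comes from a compactness argument and is not explicit. Further from threshold, eq. (16) gives explicit constants. Whenever $b=1+s_*/2-2m$ is positive, the bound (6) holds with $\delta=\frac13$ and $w\le b/24$.

For example, if $N\ge100$ and $g\ge21$, then $N\eta(5)>4$ and hence $s_*>4$. Under any perturbation with $w\le1/24$, the probability that the $m=1$ vortex has lost more than a third of its angular momentum at time $t$ is then at most
$$
\frac1{5\kappa N}+\frac{N|t|}3\,e^{-\kappa N/3}.
$$

These bounds are consistent with the power-law decay predicted for point impurities [7]. A point impurity can absorb about $N$ units of angular momentum in one step, and it has $w=\infty$ for every $\kappa>0$. For a smooth obstacle of angular width $\kappa$, the exponent in eq. (6) is proportional to the number of atoms that the obstacle covers.

The threshold is sharp for the extensive barrier, by eq. (4). We do not claim that every perturbation produces decay above it. Nor do we treat transverse excitations of the torus, which are absent from the model (1).

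**Negative scattering length.** The instability found in ref. [1] for attractive interactions also holds without the Bogoliubov approximation. For $g\le0$, the interaction has nonpositive matrix elements between plane waves. Replacing the Fourier coefficients of a lowest $L=0$ state by their moduli therefore cannot raise its energy, so we may take them nonnegative.

In such a state $\langle e^{i(\theta_j-\theta_l)}\rangle\ge0$, and hence $\|\rho_1\Psi_0\|^2\ge N$. The derivation of eq. (18) did not use the sign of $g$, and it now gives $\Omega_c\le1$. By eq. (2), no vortex with $m\ge1$ is a local minimum of the yrast line, for any particle number or strength of attraction.
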